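\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jt}{Jt}
\DeclareMathOperator{\ql}{q\ell}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
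\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
\newtheorem*{Definition}{Definition}

\begin{document}

\title{Jordan Types on Tubes of Finite Group Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe how the Jordan type with respect to an arbitrary $\pi$-point varies along an arbitrary infinite component of the stable Auslander--Reiten quiver of a finite group scheme. On a tube, the deviation from additivity is given by an array of multiplicities. We show that every finitely supported array occurs, for finite groups as well as for infinitesimal groups. In particular, relatively projective modules need not be quasi-simple, and we give a sharp bound for their quasi-lengths. We also prove that the Carlson module of a non-zero nilpotent cohomology class is always indecomposable.
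\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$ and a finite group scheme $\cG$ over $k$. A $\pi$-point $\alpha_K$, in the sense of Friedlander and Pevtsova \cite{FP2}, gives a $p$-nilpotent operator on each $\cG$-module $M$. The numbers $\alpha_{K,i}(M)$ of its Jordan blocks of size $i$ form the Jordan type of $M$, see \cite{FPS,CFP}.

Farnsteiner \cite{Fa} studied these numbers on the infinite components $\Theta$ of the stable Auslander--Reiten quiver $\Gamma_s(\cG)$. His main result \cite[(3.1.1)]{Fa} states that $\alpha_{K,1},\ldots,\alpha_{K,p-1}$ are multiples of one additive function, provided that the almost split sequences of $\Theta$ split upon restriction along $\alpha_K$. This hypothesis fails exactly for the tubes that contain a relatively $\alpha_K$-projective module. For these he gives a formula under a second hypothesis, namely that all such modules in the tube are quasi-simple \cite[(4.1.1)]{Fa}. He verifies it in several cases, including trigonalizable group schemes and, by a theorem of Erdmann \cite{Er}, $\pi$-points of finite groups that factor through cyclic subgroups. We know of no later work deciding whether the second hypothesis always holds, or which multiplicities can enter the formula.

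We remove both hypotheses and answer both questions. In Section \ref{S:JT} we show that on every tube
\[ \alpha_{K,i}(M)=d_i\ql(M)+\sum_{m\ge1}\sum_{j=1}^{p-1}a_{ij}\,n_{j,m}\min\{m,\ql(M)\} \qquad (1\le i\le p-1). \]
Here $\ql$ is the quasi-length, $(a_{ij})$ is the Cartan matrix of type $A_{p-1}$, and $n_{j,m}$ is the multiplicity of a module of quasi-length $m$ in the module induced from the Jordan block of size $j$. The formula is obtained by the method of \cite{Fa}, whose two results are the cases where $n_{j,m}$ vanishes for all $m$ and for all $m\ge2$, respectively. We then bound $\sum_m m\,n_{j,m}$ by the dimension of a simple module of the ambient block. As a consequence, the number of Jordan types and the dominance order are constant on every tube above an explicit quasi-length.

Our main result, Theorem \ref{R3}, is the converse of the formula: \emph{in every characteristic, every finitely supported array $(n_{j,m})$ of non-negative integers occurs}. The group may be taken to be a metabelian finite group or a metabelian infinitesimal group. Thus the stable Jordan types along tubes are classified up to additive functions, and relatively projective modules can have any quasi-length. The construction occupies Sections \ref{S:TP} and \ref{S:RM}. It uses a block that is a matrix algebra over the group algebra of an elementary abelian group, and it encodes the array in the matrix coefficients of the $\pi$-point.

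Section \ref{S:CM} removes the hypotheses from the other general theorems of \cite{Fa} that concern nilpotent cohomology classes. Their Carlson modules are shown to be indecomposable for every $\cG$ and every $p$. The examples of Section \ref{S:Ex} show that our bound is attained. They also show that the slopes $d_i$ cannot be prescribed freely together with the array. We do not determine which slopes can accompany a given array.

\section{Jordan Types on Tubes}\label{S:JT}
We use the notation of \cite{Fa}, and quote its results by their numbers in the arXiv version. All modules are finite-dimensional, and unadorned tensor products are over $k$.

\subsection{Preliminaries}
For a field extension $K\!:\!k$, put $\fA_{p,K}:=K[t]/(t^p)$ and $[j]:=K[t]/(t^j)$. A \emph{$\pi$-point} is a flat homomorphism $\alpha_K:\fA_{p,K}\lra K\cG$ that factors through the algebra of an abelian unipotent subgroup of $\cG_K$. We write $\alpha_K^\ast(M_K)\cong\bigoplus_{i=1}^p\alpha_{K,i}(M)[i]$. Omitting the summands $[p]$ gives the \emph{stable} Jordan type. For $0\le j\le p$ put
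\[ F_j:=K\cG\otimes_{\fA_{p,K}}[j],\qquad \kappa_j(M,\alpha_K):=\dim_K\Hom_{\cG_K}(F_j,M_K)=\sum_{i=1}^p\min\{i,j\}\,\alpha_{K,i}(M).\]

Let $M$ be indecomposable and non-projective, with almost split sequence
\[ \fE_M:\quad (0)\lra\tau M\lra E\lra M\lra(0).\]
We denote by $n_j(M,\alpha_K)$ the multiplicity of $M_K$ as a direct summand of $F_j$. Thus $n_0=n_p=0$. The module $M$ is \emph{relatively $\alpha_K$-projective} if some $n_j(M,\alpha_K)$ is non-zero. A component is \emph{$\alpha_K$-split} if it contains no such module. By a \emph{tube} we mean a component of the form $\ZZ[A_\infty]/\langle\tau^r\rangle$. It is \emph{homogeneous} if $r=1$. We need the following facts from \cite[(2.1)--(2.3), (3.1.1)]{Fa}.

\begin{itemize}
\item[(F1)] The algebra $\End_{\cG_K}(M_K)$ is local with residue field $K$, and $\fE_M\otimes K$ is almost split.
\item[(F2)] We have $\alpha_{K,i}(\tau M)=\alpha_{K,i}(M)$ for $i<p$.
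\item[(F3)] An infinite component that is not $\alpha_K$-split is a tube.
\item[(F4)] Every infinite component $\Theta$ carries an additive function $f_\Theta:\Theta\lra\NN$ such that $\alpha_{K,i}|_\Theta\in\NN_0f_\Theta$ for all $i<p$, whenever $\Theta$ is $\alpha_K$-split. For a tube, $f_\Theta=\ql$.
\end{itemize}

For a function $g:\NN_0\lra\ZZ$ with $g(0)=0$, put $\partial g(m):=2g(m)-g(m-1)-g(m+1)$ for $m\ge1$.

\begin{Lem}\label{JT1}
If $\partial g$ has finite support, then there is $d\in\ZZ$ with
\[ g(\ell)=d\ell+\sum_{m\ge1}\partial g(m)\min\{m,\ell\}\qquad\forall\ \ell\ge0.\]
If $g\ge0$, then $d\ge0$.
\end{Lem}

\begin{proof}
The operator $\partial$ sends $\ell\mapsto\min\{m,\ell\}$ to the characteristic function of $\{m\}$, and its kernel consists of the linear functions. The sum is bounded in $\ell$, which gives the last assertion.
\end{proof}

\subsection{The invariants of a tube}
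By (F3) and (F4), the following result completes the description of the stable Jordan types on all infinite components.

\begin{Thm}\label{JT2}
Let $\Theta\subseteq\Gamma_s(\cG)$ be a tube and $\alpha_K$ a $\pi$-point. Then the following statements hold:

{\rm (1)} For $M\in\Theta$, the number $n_j(M,\alpha_K)$ depends only on $j$ and $m=\ql(M)$. We denote it by $n^\Theta_{j,m}(\alpha_K)$. Almost all of these numbers are zero.

{\rm (2)} There are $d_1,\ldots,d_{p-1}\in\NN_0$ such that
\[ \alpha_{K,i}(M)=d_i\ql(M)+\sum_{m\ge1}\sum_{j=1}^{p-1}a_{ij}\,n^\Theta_{j,m}(\alpha_K)\min\{m,\ql(M)\}\]
for all $M\in\Theta$ and $1\le i\le p-1$.
\end{Thm}

\begin{proof}
We begin as in the proof of \cite[(4.1.1)]{Fa}, see also \cite{BP}. By (F1), a map $F_j\lra M_K$ lifts to $E_K$ if and only if it is not split surjective, and such maps form a subspace of codimension $n_j(M,\alpha_K)$. Hence
\begin{equation}\label{E:mesh}
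\kappa_j(M,\alpha_K)+\kappa_j(\tau M,\alpha_K)-\kappa_j(E,\alpha_K)=n_j(M,\alpha_K)\qquad(0\le j\le p).
\end{equation}
For $1\le i\le p-1$ we have $\alpha_{K,i}=2\kappa_i-\kappa_{i-1}-\kappa_{i+1}$, so that
\[ \alpha_{K,i}(M)+\alpha_{K,i}(\tau M)-\alpha_{K,i}(E)=\sum_{j=1}^{p-1}a_{ij}\,n_j(M,\alpha_K).\]
The modules of a given quasi-length form one $\tau$-orbit. By (F2) we may write $\alpha_{K,i}(M)=g_i(\ql(M))$, with $g_i(0)=0$. Since $\alpha_{K,i}$ vanishes on projective modules, the left-hand side is $\partial g_i(\ql(M))$. The matrix $(a_{ij})$ is invertible, so $n_j(M,\alpha_K)$ depends only on $j$ and $\ql(M)$.

Non-isomorphic modules remain non-isomorphic over $K$, and each $F_j$ has finitely many indecomposable summands. This proves (1). Part (2) now follows from Lemma \ref{JT1}.
\end{proof}

\subsection{Quasi-lengths of relatively projective modules}
The dimensions of the modules in a tube $\Theta$ are unbounded \cite[(VI.1.4)]{ARS}, and hence so are the dimensions of their tops. There is thus a simple module $S$ such that $M\mapsto\dim_k\Hom_\cG(M,S)$ is unbounded on $\Theta$.

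\begin{Definition}
We let $s(\Theta)$ be the least dimension of such a simple module.
\end{Definition}

In particular, $s(\Theta)$ is the dimension of a simple module of the block containing $\Theta$. The next proof extends the counting argument of \cite[(4.1.3)]{Fa}.

\begin{Thm}\label{JT3}
Let $\Theta$ be a tube and $\alpha_K$ a $\pi$-point. Then
\[ \sum_{m\ge1}m\,n^\Theta_{j,m}(\alpha_K)\le s(\Theta)\qquad(1\le j\le p-1).\]
In particular, every relatively $\alpha_K$-projective module in $\Theta$ has quasi-length at most $s(\Theta)$.
\end{Thm}

\begin{proof}
Let $S$ be a simple module as above, of dimension $s(\Theta)$. Let $g(m)$ be the sum of the numbers $\dim_k\Hom_\cG(M,S)$ over all $M\in\Theta$ of quasi-length $m$.

The expression
\[ \dim_k\Hom_\cG(M,S)+\dim_k\Hom_\cG(\tau M,S)-\dim_k\Hom_\cG(E,S)\]
is $1$ if $\tau M\cong S$, and $0$ otherwise. If $E$ has an indecomposable projective summand $P$, then $\tau M\cong\Rad(P)$, see \cite[(V.5.5)]{ARS}. Summing over a $\tau$-orbit, we find that $\partial g\ge0$. Moreover, $\partial g(m)=0$ unless $S$ or $\Omega_\cG(S)$ lies in $\Theta$ and has quasi-length $m$.

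As $g$ is unbounded, its slope in Lemma \ref{JT1} is at least $1$. Hence $g(m)\ge m$ for all $m$, and
\[ \sum_m m\,n^\Theta_{j,m}(\alpha_K)\le\sum_m g(m)\,n^\Theta_{j,m}(\alpha_K)\le\dim_K\Hom_{\cG_K}(F_j,S_K)=\kappa_j(S,\alpha_K)\le\dim_kS.\qedhere\]
\end{proof}

Let $\Jt(M)$ be the set of Jordan types of $M$ at all $\pi$-points. The dominance order is given by $\alpha_K\unlhd_M\beta_L$ if and only if $\kappa_j(M,\alpha_K)\ge\kappa_j(M,\beta_L)$ for $1\le j\le p-1$. By \cite[(3.2.1), (3.3.1)]{Fa}, both $|\Jt(M)|$ and $\unlhd_M$ are constant on components that are split for every $\pi$-point. For arbitrary tubes we obtain:

\begin{Cor}\label{JT4}
If $M,N$ belong to a tube $\Theta$ and have quasi-length $>s(\Theta)$, then $\unlhd_M\,=\,\unlhd_N$ and $|\Jt(M)|=|\Jt(N)|$.
\end{Cor}

\begin{proof}
Fix $j$, $\alpha_K$ and $\beta_L$. We have
\[ \kappa_j(M,\alpha_K)=\frac jp\dim_kM+\sum_{i=1}^{p-1}\Big(\min\{i,j\}-\frac{ij}p\Big)\alpha_{K,i}(M).\]
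Hence $\kappa_j(M,\alpha_K)-\kappa_j(M,\beta_L)$ vanishes on projective modules, and on $\Theta$ it has the form $g(\ql(M))$. By \eqref{E:mesh}, $\partial g(m)=n^\Theta_{j,m}(\alpha_K)-n^\Theta_{j,m}(\beta_L)$.

Lemma \ref{JT1} and Theorem \ref{JT3} give integers $d,c$ with $|c|\le s(\Theta)$ such that $g(\ell)=d\ell+c$ for $\ell>s(\Theta)$. The sign of $g(\ell)$ is therefore constant in this range. This proves the first assertion. The second follows, because two $\pi$-points give the same Jordan type on $M$ exactly when each dominates the other.
\end{proof}

\section{Modules over Truncated Polynomial Rings}\label{S:TP}
By a \emph{truncated polynomial ring} we mean an algebra $C=k[y_1,\ldots,y_n]/(y_1^{q_1},\ldots,y_n^{q_n})$, where $n\ge1$ and each $q_i>1$ is a power of $p$. We write $\omega_C$ for the monomial that spans its socle.

\begin{Definition}
A possibly empty family $\eta_1,\ldots,\eta_r$ of non-zero monomials of $C$ is \emph{separated} if no member equals $\omega_C$ and no member divides another.
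\end{Definition}

The family $\{1\}$ is an example. For a separated family we have
\begin{equation}\label{E:sep}
\eta_l\cdot(\omega_C/\eta_i)=\delta_{il}\,\omega_C\qquad\text{and}\qquad\omega_C\cdot(\omega_C/\eta_i)=0.
\end{equation}

Given a vector space $N$ and $\phi\in C\otimes\End_k(N)$, we let $\langle N,\phi\rangle_C$ be the $C[x]$-module $C\otimes N$ on which $x$ acts by $\phi$. A $C$-linear map $f:C\otimes N\lra C\otimes N'$ is written $f=\sum_\mu\mu f_\mu$, where $\mu$ runs through the monomials and $f_\mu\in\Hom_k(N,N')$. Passage to the constant term $f_1$ respects composition.

\subsection{A class of homogeneous tubes}\label{SS:HT}
Suppose that $q_i=p$ for all $i$. Put $\Lambda:=C[x]/(x^p)$ and $\omega:=\omega_C$, and let $\eta_1,\ldots,\eta_r$ be a separated family in the radical of $C$. For a module $T$ over the polynomial ring $k[u_1,\ldots,u_r,h]$ we define
\[ \sM(T):=\Big\langle T,\ \sum_{i=1}^r\eta_iu_i+\omega h\Big\rangle_C.\]
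This is a $\Lambda$-module, and the functor $\sM$ is exact.

Let $Y$ be a non-zero quotient algebra of $k[u]:=k[u_1,\ldots,u_r]$ in which all $u_i$ are nilpotent. We put
\[ J_m:=k[h]/(h^m),\qquad X_m:=\sM(Y\otimes J_m).\]
The use of traces to recognize almost split sequences, as in the next proof, goes back to Auslander and Carlson \cite{AC}.

\begin{Lem}\label{TP1}
Suppose that $p\nmid\dim_kY$. Then the following statements hold:

{\rm (1)} The modules $X_m$, $m\ge1$, form a homogeneous tube of $\Lambda$, and $\ql(X_m)=m$.

{\rm (2)} If some $X_m$ is a direct summand of $\sM(T)$, then $Y$ is a direct summand of the $k[u]$-module $T$.
\end{Lem}

\begin{proof}
Let $f:\sM(T)\lra\sM(T')$ be $\Lambda$-linear. Comparing the coefficients of $\eta_i$ and of $\omega$ in $xf=fx$ gives
\begin{equation}\label{E:coef}
[u_i,f_1]=0\qquad\text{and}\qquad[h,f_1]+\sum_i[u_i,f_{\omega/\eta_i}]=0.
\end{equation}
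The first identity says that $f_1$ is $k[u]$-linear. This implies (2).

Now let $X:=X_m$ and $f\in\End_\Lambda(X)$. Then $f_1$ lies in $\End_{k[u]}(Y\otimes J_m)=Y\otimes\End_k(J_m)$. Let $\rho(f)\in\End_k(J_m)$ be its image under the augmentation $Y\lra k$. The map $\rho$ is an algebra homomorphism with nilpotent kernel.

The partial trace over $Y$ sends $f_1$ to $(\dim_kY)\rho(f)$ and annihilates commutators with the $u_i$. The second identity of \eqref{E:coef} thus shows that $\rho(f)$ commutes with $h$, so that $\rho(f)\in k[h]/(h^m)$. Let $\varepsilon(f)\in k$ be its constant term. Then $\varepsilon$ is an algebra homomorphism with nilpotent kernel. Hence $X$ is indecomposable, and $f$ is invertible if and only if $\varepsilon(f)\ne0$.

Let $e\in\End_k(J_m)$ be the projection onto $k1$ along $hJ_m$, so that $\tr(eh^i)=\delta_{i0}$. Letting $h$ act on $J_m\oplus J_m$ by $\left(\begin{smallmatrix}h&e\\0&h\end{smallmatrix}\right)$ defines a self-extension of $J_m$. Its middle term is the direct sum of the cyclic modules generated by $(0,1)$ and $(0,h)$, which are $J_{m+1}$ and $J_{m-1}$. Applying $\sM(Y\otimes-)$, we obtain an exact sequence
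\begin{equation}\label{E:ar}
(0)\lra X\lra X_{m-1}\oplus X_{m+1}\lra X\lra(0).
\end{equation}
Its middle term is the $C$-module $X\oplus X$, with $x$ acting by $\left(\begin{smallmatrix}x&\xi\\0&x\end{smallmatrix}\right)$, where $\xi:=\omega(1_Y\otimes e)$.

A $\Lambda$-linear map $f:W\lra X$ lifts to the middle term if and only if $\xi f=gx-xg$ for some $g\in\Hom_C(W,X)$. Let $\lambda:C\lra k$ be the coefficient of $\omega$. Since $C$ is a Frobenius algebra with form $\lambda$ and $X$ is free over $C$, the pairing
\[ \Hom_C(W,X)\times\Hom_C(X,W)\lra k\ ;\quad(g,g')\mapsto\lambda(\tr_C(gg'))\]
is non-degenerate. The orthogonal space of $\{gx-xg\}$ is $\Hom_\Lambda(X,W)$. For $g'\in\Hom_\Lambda(X,W)$ we have
\[ \lambda(\tr_C(\xi fg'))=\tr\big((1_Y\otimes e)(fg')_1\big)=(\dim_kY)\,\varepsilon(fg').\]
Thus $f$ lifts if and only if no $fg'$ is invertible, that is, if and only if $f$ is not split surjective. Hence \eqref{E:ar} is almost split for every $m\ge1$, and (1) follows.
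\end{proof}

\subsection{Splitting off summands}
Let $N$ be a module over a commutative $k$-algebra $R$. For an ideal $I\subseteq R$, let $\ann_N(I)$ be the submodule annihilated by $I$, and put
\[ \sigma_I(N):=\ann_N(I)/(\ann_N(I)\cap IN).\]
In general this subquotient is not a direct summand of $N$. The next lemma shows that it behaves like one when $R$ acts with coefficients in a socle.

\begin{Lem}\label{TP2}
Let $C=D\otimes D'$ be a tensor product of truncated polynomial rings, and let $\eta_1,\ldots,\eta_r$ be a separated family in $D$. Let $I=(g_1,\ldots,g_r)\subseteq R$ and $\psi\in D'\otimes R$. Then
\[ \Big\langle N,\ \sum_i\eta_ig_i+\omega_D\psi\Big\rangle_C\cong\big\langle\sigma_I(N),\ \omega_D\psi\big\rangle_C\oplus Z,\]
where $Z$ has no direct summand $Z'\ne(0)$ with $xZ'\subseteq\omega_DZ'$.
\end{Lem}

\begin{proof}
Choose a vector space complement $T$ of $\ann_N(I)\cap IN$ in $\ann_N(I)$, and a complement $U\supseteq IN$ of $T$ in $N$. Then
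\begin{equation}\label{E:U}
g_iT=(0)\qquad\text{and}\qquad\ann_N(I)\cap U\subseteq IN=\sum_ig_iU\subseteq U.
\end{equation}
Write the action of $v\in R$ as a block matrix with respect to $N=T\oplus U$. The block $T\to T$ is the action of $v$ on $\sigma_I(N)\cong T$.

The block $T\to U$ has its image in $\ann_N(I)\cap U$. By \eqref{E:U}, it equals $\sum_ig_ia_i$ for suitable $a_i:T\to U$. The block $U\to T$ vanishes on $IN$, hence on the common kernel of the maps $g_i|_U$. It therefore equals $\sum_ib_ig_i$ for suitable $b_i:U\to T$. Extend $a_i$ and $b_i$ by zero to $N$. Then $a_ig_i=0=g_ib_i$, so the off-diagonal part of $v$ is $\sum_i[g_i,a_i-b_i]$.

By linearity, the action of $\psi$ can be written as $\psi'+\sum_i[g_i,\gamma_i]$, where $\gamma_i\in D'\otimes\End_k(N)$ and $\psi'$ is the diagonal part of $\psi$. Put $\phi:=\sum_i\eta_ig_i$ and $\gamma:=\sum_i(\omega_D/\eta_i)\gamma_i$. Then $\gamma$ is nilpotent. By \eqref{E:sep} we have $\omega_D\gamma=0$ and $[\phi,\gamma]=\omega_D(\psi-\psi')$. Consequently,
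\[ (1+\gamma)(\phi+\omega_D\psi)=(\phi+\omega_D\psi')(1+\gamma).\]
This gives the decomposition, with $Z:=\langle U,\phi+\omega_D\psi'\rangle_C$.

Let $e$ be an idempotent endomorphism of $Z$ whose image $Z'$ satisfies $xZ'\subseteq\omega_DZ'$. Then $xe=ex$ is divisible by $\omega_D$. The coefficient of $\eta_i$ gives $g_ie_1=0=e_1g_i$. The image of the idempotent $e_1$ thus lies in $\ann_N(I)\cap U$. By \eqref{E:U} it lies in $\sum_ig_iU$, which is annihilated by $e_1$. Hence $e_1=0$, and so $e=0$.
\end{proof}

\subsection{Prescribing subquotients}
For ideals $\fa,\fb\subseteq R$ and an element $P\in R$, we let
\[ \Phi(N;\fa,P,\fb):=\text{the image of }P\ann_N(\fa)\text{ in }N/\fb N.\]
Thus $\sigma_I(N)\cong\Phi(N;I,1,I)$. Subquotients of this kind are the customary way of counting direct summands, see \cite{GP}. At the cost of adding variables and a second set of summands, finitely many of them can be combined into a single $\sigma_I$.

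\begin{Lem}\label{TP3}
Let $R'$ be a commutative $k$-algebra, and let $(\fa_\nu,P_\nu,\fb_\nu)_{\nu\in\Delta}$ be a finite family of triples as above. There are a truncated polynomial ring $B$ and an ideal $I\subseteq R'\otimes B$ such that, for every $R'$-module $N$,
\[ \sigma_I(N\otimes B)\cong\bigoplus_{\nu\in\Delta}\big(\Phi(N;\fa_\nu,P_\nu,\fb_\nu)\oplus\Phi(N;\fb_\nu,P_\nu,\fa_\nu)\big)\]
as $R'$-modules.
\end{Lem}

\begin{proof}
Let $B:=k[v_1,\ldots,v_{2n}]/(v_1^p,\ldots,v_{2n}^p)$, with its standard grading. The socle has degree $2\delta$, where $\delta:=n(p-1)$. For a monomial $\mu$ put $\bar\mu:=\omega_B/\mu$. Two monomials $\mu,\mu'$ of degree $\delta$ have product $\omega_B$ if $\mu'=\bar\mu$, and product $0$ otherwise. For $n$ large we can choose monomials $\beta_\nu,\gamma_\nu$ of degree $\delta$ such that all $\beta_\nu,\gamma_\nu,\bar\beta_\nu,\bar\gamma_\nu$ are distinct.

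Let $I$ be the $R'$-submodule generated by
\begin{itemize}
\item all monomials of degree $\ge\delta$ other than the $\gamma_\nu$, $\bar\beta_\nu$, $\bar\gamma_\nu$, and
\item $\fb_\nu\gamma_\nu$, \ $\fa_\nu\bar\beta_\nu$ \ and \ $P_\nu\bar\beta_\nu-\bar\gamma_\nu$, for $\nu\in\Delta$.
\end{itemize}
This is a homogeneous ideal that contains everything of degree $>\delta$. Hence $\ann_{N\otimes B}(I)$ vanishes in degrees $<\delta$, and $(N\otimes B)/I(N\otimes B)$ vanishes in degrees $>\delta$.

In degree $\delta$, the annihilator consists of the elements
\[ \sum_\nu\big(n_\nu\beta_\nu+P_\nu n_\nu\gamma_\nu+n'_\nu\bar\gamma_\nu\big)\qquad\text{with }n_\nu\in\ann_N(\fa_\nu),\ n'_\nu\in\ann_N(\fb_\nu).\]
The quotient in degree $\delta$ is $\bigoplus_\nu\big((N/\fb_\nu N)\gamma_\nu\oplus(N/\fa_\nu N)\bar\beta_\nu\big)$. The displayed element has the image $\sum_\nu(P_\nu n_\nu\gamma_\nu+P_\nu n'_\nu\bar\beta_\nu)$ there, which proves the assertion.
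\end{proof}

\begin{Prop}\label{TP4}
Let $A$ be a truncated polynomial ring, $(T_\nu)_{\nu\in\Delta}$ a finite family of cyclic $A$-modules, and $j_\nu\in\{1,\ldots,p-1\}$ for $\nu\in\Delta$. There exist a truncated polynomial ring $R\supseteq A$, an ideal $I\subseteq R$ and $z\in R$ with $z^p=0$ such that, for $1\le j\le p-1$, there is an isomorphism of $A$-modules
\[ \sigma_I\big(\sigma_{(t-z)}(R[t]/(t^j))\big)\cong\Big(\bigoplus_{\nu\,:\,j_\nu=j}T_\nu\Big)\oplus T'_j,\]
where $T'_j$ is a direct sum of copies of the $k$-duals $T_\nu^\ast$.
\end{Prop}

\begin{proof}
We proceed in three steps.

\smallskip
(a) \emph{For any commutative algebra $R$, any $z\in R$ and $1\le j\le p-1$, the $R$-module $\sigma_{(t-z)}(R[t]/(t^j))$ is isomorphic to $H_j(R):=\Phi(R;(z^j),z^{j-1},(z^j))$.}

The elements annihilated by $t-z$ are the sums $v\sum_{i=0}^{j-1}z^{j-1-i}t^i$ with $v\in R$ and $z^jv=0$. The cokernel of $t-z$ is $R/(z^j)$, via $t\mapsto z$. The above sum maps to $jz^{j-1}v$, and $j$ is invertible in $k$.

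\smallskip
Now let $R_0:=k[w_1,w_2,w_3]/(w_1^p,w_2^p,w_3^p)$ and $z:=w_1w_2w_3$. We put $H_j:=H_j(R_0)$ and
\[ \fa(j):=(w_1,w_3^{p-j+1}),\qquad P(j):=w_3^{p-j},\qquad\fb(j):=(w_3^{p-j+1}).\]

(b) \emph{For $1\le i,j\le p-1$, we have $\dim_k\Phi(H_i;\fa(j),P(j),\fb(j))=\delta_{ij}$.}

A monomial is annihilated by $z^i$ if and only if its largest exponent is at least $p-i$. Its product with $z^{i-1}$ is non-zero modulo $z^i$ if and only if its largest exponent is at most $p-i$ and its smallest exponent is $0$. Viewing $H_i$ as a quotient of $\ann_{R_0}(z^i)$, we obtain a basis of $H_i$ consisting of the monomials with smallest exponent $0$ and largest exponent $p-i$. The variables act by multiplication, with all other monomials replaced by $0$.

It follows that $w_3$ acts on $H_i$ with two Jordan blocks of size $p-i+1$, generated by $w_1^{p-i}$ and $w_2^{p-i}$, and annihilates the remaining basis vectors. On a Jordan block of size different from $p-j+1$, the map
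\[ w_3^{p-j}:\ker w_3^{p-j+1}\lra\operatorname{coker}w_3^{p-j+1}\]
is zero. As $p-j+1\ge2$, this settles the case $i\ne j$.

Let $i=j$. Then $\fb(j)H_j=(0)$, and $\ann_{H_j}(\fa(j))$ is spanned by the basis monomials that $w_1$ annihilates. The only basis monomials not annihilated by $P(j)$ are $w_1^{p-j}$ and $w_2^{p-j}$. The first is annihilated by $w_1$ and the second is not. Hence the dimension is $1$.

\smallskip
(c) Write $T_\nu=A/\fc_\nu$. We apply Lemma \ref{TP3} to $R':=R_0\otimes A$ and
\[ \fa_\nu:=\fa(j_\nu)R',\qquad P_\nu:=P(j_\nu),\qquad\fb_\nu:=\fb(j_\nu)R'+\fc_\nu R'.\]
This gives $B$ and $I$, and we put $R:=R'\otimes B$. Then $H_j(R)=N\otimes B$, where $N:=H_j\otimes A$. We have
\begin{align*}
\Phi(N;\fa_\nu,P_\nu,\fb_\nu)&\cong\Phi(H_j;\fa(j_\nu),P(j_\nu),\fb(j_\nu))\otimes A/\fc_\nu,\\
\Phi(N;\fb_\nu,P_\nu,\fa_\nu)&\cong\Phi(H_j;\fb(j_\nu),P(j_\nu),\fa(j_\nu))\otimes\ann_A(\fc_\nu).
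\end{align*}
By (b), the first $A$-module is $T_\nu$ if $j=j_\nu$, and zero otherwise. Since $A$ is a Frobenius algebra, $\ann_A(\fc_\nu)\cong T_\nu^\ast$. The assertion now follows from (a) and Lemma \ref{TP3}.
\end{proof}

\section{Realization of Multiplicities}\label{S:RM}
We now transfer the modules of Section \ref{S:TP} to finite group schemes.

\subsection{Blocks and $\pi$-points}

\begin{Lem}\label{R1}
Let $R$ be a truncated polynomial ring. There are a finite group scheme $\cH$, an abelian unipotent subgroup $\cU\subseteq\cH$ with $k\cU\cong R$, and a simple projective $\cH$-module $V$ with $V|_\cU\cong k\cU$. One can take for $\cH$ either a metabelian finite group or a metabelian infinitesimal group.
\end{Lem}

\begin{proof}
For the first choice, let $\cU$ be an abelian $p$-group with group algebra $R$. Let $\cH$ be the regular wreath product $\ZZ/(l)\wr\cU$, for a prime $l\ne p$. A character of the base group that is non-trivial on exactly one factor has a free $\cU$-orbit. The induced module $V$ is therefore simple. It is projective because it is induced from a $p'$-group, and $V|_\cU\cong k\cU$.

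For the second choice, let $\cU$ be the infinitesimal group obtained by declaring the variables of $R$ primitive. Let $q$ be a power of $p$ that annihilates $\cU$. Then $\cU$ acts by automorphisms on $\cU\times\ZZ/(q)$ via $u.(v,i)=(v+iu,i)$. Hence it acts on the Cartier dual $\cN$ of this group, which is infinitesimal. Put $\cH:=\cN\rtimes\cU$.

The algebra $k\cN=k[\cU\times\ZZ/(q)]$ has the $\cU$-stable direct factor $k[\cU\times\{1\}]$, on which $\cU$ acts by translations. Thus $k\cH$ has the direct factor $k[\cU]\#k\cU$, which is isomorphic to $\End_k(k[\cU])$ by \cite[(9.4.3)]{Mo}. We take $V:=k[\cU]$.
\end{proof}

Let $C$ and $\Lambda=C[x]/(x^p)$ be as in Section \ref{SS:HT}. Then $\Lambda\cong k\cE$, where $\cE$ is a product of copies of $\ZZ/(p)$, or a product of copies of $\GG_{a(1)}$. Given $\cH$, $\cU$ and $V$ as in Lemma \ref{R1}, we put $\cG:=\cE\times\cH$. The algebra $k\cG$ has the block $\Lambda\otimes\End_k(V)$, and $X\mapsto X\otimes V$ is an equivalence from the category of $\Lambda$-modules to that of the block. In particular, it carries tubes to tubes and preserves quasi-lengths.

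\begin{Lem}\label{R2}
Let $\theta\in C\otimes R$ satisfy $\theta^p=0$. Then $\alpha_k(t):=x-\theta$ defines a $\pi$-point of $\cG$. For a non-projective indecomposable $\Lambda$-module $X$, the number $n_j(X\otimes V,\alpha_k)$ is the multiplicity of $X$ as a direct summand of
\[ W_j:=\big\langle R[t]/(t^j),\ t+\theta\big\rangle_C.\]
\end{Lem}

\begin{proof}
The element $\alpha_k(t)$ lies in $k(\cE\times\cU)=\Lambda\otimes R$, and $\cE\times\cU$ is abelian unipotent. The substitution $t\mapsto x-\theta$ is an isomorphism $(C\otimes R)[t]/(t^p)\cong\Lambda\otimes R$. Hence $\Lambda\otimes R$ is free over $\fA_{p,k}$, and so is $k\cG$.

We have $F_j=k\cG/k\cG\alpha_k(t)^j$. As a bimodule for $k\cH$ and $R$, the algebra $\End_k(V)$ is $V\otimes V^\ast$, and $V^\ast\cong R$ as an $R$-module. The component of $F_j$ in our block is therefore $\big((\Lambda\otimes R)/(\alpha_k(t)^j)\big)\otimes V$. The above substitution identifies the first factor with $W_j$.
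\end{proof}

\subsection{The realization theorem}

\begin{Thm}\label{R3}
Let $(n_{j,m})_{1\le j\le p-1,\,m\ge1}$ be a family of non-negative integers, almost all zero. Then there exist a finite group scheme $\cG$, a $\pi$-point $\alpha_k:\fA_{p,k}\lra k\cG$ and a homogeneous tube $\Theta\subseteq\Gamma_s(\cG)$ such that
\[ n^\Theta_{j,m}(\alpha_k)=n_{j,m}\qquad\forall\ j,m.\]
One can take for $\cG$ either a metabelian finite group or a metabelian infinitesimal group.
\end{Thm}

\begin{proof}
Let $(j_\nu,m_\nu)_{\nu\in\Delta}$ be a list in which each pair $(j,m)$ occurs $n_{j,m}$ times. Choose a power $q>1$ of $p$ with $q\ge m_\nu$ for all $\nu$, and put
\[ A:=k[u_1,\ldots,u_p,h]/(u_1^p,\ldots,u_p^p,h^q),\qquad Y:=k[u_1,\ldots,u_p]/(u_1,\ldots,u_p)^2.\]
Then $\dim_kY=p+1$ is prime to $p$. The indecomposable $k[u]$-modules $Y$ and $Y^\ast$ are not isomorphic, since $Y^\ast$ needs $p$ generators. We apply Proposition \ref{TP4} to the cyclic $A$-modules $T_\nu:=Y\otimes J_{m_\nu}$ and obtain $R$, $z$ and $I$. Write $I=(g_1,\ldots,g_r)$ with $r\ge2$.

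Let $C:=C_1\otimes C_2\otimes C_3$, where
\[ C_1:=k[y]/(y^p),\quad C_2:=k[y'_1,\ldots,y'_r]/(y_i'^{\,p}),\quad C_3:=k[y_1,\ldots,y_p]/(y_i^p),\]
and put $\omega_i:=\omega_{C_i}$. The families
\[ \{1\}\subseteq C_1,\qquad\{\omega_1y'_i\}_{1\le i\le r}\subseteq C_1\otimes C_2,\qquad\{\omega_1\omega_2y_i\}_{1\le i\le p}\subseteq C\]
are separated. We use the third one to define the functor $\sM$ and the modules $X_m=\sM(Y\otimes J_m)$. By Lemma \ref{TP1}, the $\cG$-modules $X_m\otimes V$ form a homogeneous tube $\Theta$ of the group $\cG=\cE\times\cH$ attached to $C$ and $R$. Here $\cE$ and $\cH$ are chosen both constant or both infinitesimal.

Define elements of $C\otimes R$ by
\[ \psi_3:=\sum_{i=1}^py_iu_i+\omega_3h,\qquad\psi_2:=\sum_{i=1}^ry'_ig_i+\omega_2\psi_3,\qquad\theta:=-z+\omega_1\psi_2.\]
Then $\theta^p=0$, and Lemma \ref{R2} provides a $\pi$-point $\alpha_k$. It remains to show that $X_m$ occurs exactly $n_{j,m}$ times in
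\[ W_j=\big\langle R[t]/(t^j),\ (t-z)+\omega_1\psi_2\big\rangle_C.\]

We apply Lemma \ref{TP2} to the ring $R[t]$, its ideal $(t-z)$, and the family $\{1\}$ in $D=C_1$. With $N_j:=\sigma_{(t-z)}(R[t]/(t^j))$, this gives
\[ W_j\cong\Big\langle N_j,\ \sum_i\omega_1y'_ig_i+\omega_1\omega_2\psi_3\Big\rangle_C\oplus Z_1.\]
We apply the lemma again, now to the ideal $I\subseteq R$ and the family $\{\omega_1y'_i\}$ in $D=C_1\otimes C_2$. This gives
\[ W_j\cong\big\langle\sigma_I(N_j),\ \omega_1\omega_2\psi_3\big\rangle_C\oplus Z_1\oplus Z_2=\sM(\sigma_I(N_j))\oplus Z_1\oplus Z_2.\]
Since $xX_m\subseteq\omega_1\omega_2X_m\subseteq\omega_1X_m$, no $X_m$ is a summand of $Z_1$ or of $Z_2$. By Proposition \ref{TP4},
\[ \sM(\sigma_I(N_j))\cong\Big(\bigoplus_{\nu\,:\,j_\nu=j}X_{m_\nu}\Big)\oplus\sM(T'_j).\]
As a $k[u]$-module, $T'_j$ is a direct sum of copies of $Y^\ast$. By Lemma \ref{TP1}(2), no $X_m$ is a summand of $\sM(T'_j)$. Thus $X_m$ has multiplicity $n_{j,m}$ in $W_j$.
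\end{proof}

Combining Theorems \ref{JT2} and \ref{R3} with Lemma \ref{JT1}, we obtain the classification announced in the Introduction.

\begin{Cor}\label{R4}
Let $g_1,\ldots,g_{p-1}:\NN_0\lra\ZZ$ be functions that vanish at $0$. The following statements are equivalent:

{\rm (1)} There are a finite group scheme, a $\pi$-point $\alpha_K$ and a tube $\Theta$ such that $\alpha_{K,i}-g_i\circ\ql$ is an integral multiple of $\ql$ on $\Theta$ for $1\le i\le p-1$.

{\rm (2)} There is a finitely supported family $(n_{j,m})$ of non-negative integers such that $\partial g_i(m)=\sum_{j=1}^{p-1}a_{ij}n_{j,m}$ for all $i$ and $m$. \hfill$\square$
\end{Cor}

\begin{Remarks}
(1) Every finite set of positive integers is the set of quasi-lengths of the relatively $\alpha_k$-projective modules of some tube.

(2) The blocks used above are Morita equivalent to group algebras of elementary abelian groups. For the latter, $s(\Theta)=1$, so that relatively projective modules in tubes are quasi-simple. This property is therefore not a Morita invariant.
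\end{Remarks}

\section{Carlson Modules of Nilpotent Elements}\label{S:CM}
For $\zeta\in\HH^n(\cG,k)\setminus\{0\}$ with $n\ge1$, the Carlson module $L_\zeta$ is the kernel of the corresponding map $\Omega^n_\cG(k)\lra k$. It has no non-zero projective summands.

Suppose that $\zeta$ is nilpotent and $p\ge3$. Farnsteiner proved that $L_\zeta$ is indecomposable if $n$ is even \cite[(6.3.1)]{Fa}. For odd $n$ he proved this when $\cG$ is a finite group, or when the quotient of $\cG$ by its largest linearly reductive normal subgroup has saturation rank at least $2$, see \cite[(6.4.4), (6.4.6)]{Fa}. The saturation rank was studied further by Pan \cite{Pa}. We follow Farnsteiner's strategy, and replace the rank condition by a lemma on negative Tate cohomology. For finite groups, statements of this kind go back to Benson and Carlson \cite{BC}, see also \cite{Ca}.

We use the following facts \cite[(3.4), (3.6), (5.3)]{FP2}, \cite[(3.4)]{CFP}. The assignment $\alpha_K\mapsto\ker\alpha_K^\ast$ identifies the space $\Pi(\cG)$ of equivalence classes of $\pi$-points with $\operatorname{Proj}\HH^{\rm ev}(\cG,k)$. This space is connected. The support of a module is closed, and it is empty only if the module is projective.

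\begin{Lemma}\label{CM1}
Suppose that $\Pi(\cG)$ has more than one point, and let $\eta\in\widehat{\HH}{}^{-m}(\cG,k)$ with $m>0$. Then $\alpha_K^\ast(\eta)$ is not invertible for any $\pi$-point $\alpha_K$.
\end{Lemma}

\begin{proof}
The classes of the $\pi$-points at which $\eta$ is invertible form the complement of the support of the cone of $\eta$, which is an open set. Suppose that it is not empty. A connected scheme of finite type over $k$ with more than one point has no open point. The set therefore contains two distinct classes $[\alpha_K]$ and $[\beta_L]$.

After interchanging them if necessary, we find $\chi\in\HH^{e}(\cG,k)$, with $e>0$ even, such that $\alpha_K^\ast(\chi)\ne0=\beta_L^\ast(\chi)$. Non-zero Tate classes of $\fA_{p,K}$ of even degree are invertible. Hence the scalar $\eta^e\chi^m\in\widehat{\HH}{}^0(\cG,k)=k$ is non-zero under $\alpha_K^\ast$ and zero under $\beta_L^\ast$, a contradiction.
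\end{proof}

\begin{Theorem}\label{CM2}
Let $\cG$ be any finite group scheme, in any characteristic $p>0$. If $\zeta\in\HH^n(\cG,k)\setminus\{0\}$ is nilpotent, then $L_\zeta$ is indecomposable.
\end{Theorem}

\begin{proof}
As $\zeta$ is not invertible in Tate cohomology, $L_\zeta\ne(0)$. If $n=1$, then $L_\zeta$ is contained in the projective cover of $k$, and so has a simple socle. By \cite[(6.3.1)]{Fa}, we may thus assume that $n\ge2$, and that $n$ is odd or $p=2$.

Suppose that $L_\zeta$ is decomposable. We claim that $\Omega_\cG^{-n}(L_\zeta)=M\oplus N$, where $M$ and $N$ have stable Jordan type $[1]$ at every $\pi$-point. For $p\ge3$ this holds by \cite[(6.4.1)]{Fa}, which shows that $L_\zeta$ is the sum of two modules of constant stable Jordan type $[p-1]$. For $p=2$ the cohomology ring of $\fA_{2,K}$ is a domain, so $\zeta$ vanishes at every $\pi$-point. Then $L_\zeta$ has constant stable Jordan type $2[1]$. The claim follows, because summands of modules of constant Jordan type have constant Jordan type \cite[(3.7)]{CFP}.

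In the stable category there is a distinguished triangle
\[ \Omega_\cG^{1-n}(k)\stackrel{\binom fg}{\lra}M\oplus N\stackrel{(\varphi,\psi)}{\lra}k\stackrel{\zeta}{\lra}\Omega_\cG^{-n}(k).\]
Upon restriction along a $\pi$-point, each of $\Omega_\cG^{1-n}(k)$, $M$, $N$ and $k$ becomes stably isomorphic to $[1]$, and $f,g,\varphi,\psi$ become scalars. Applying $\underline{\Hom}([1],-)$ gives a sequence $K\to K^2\to K$ that is exact in the middle. These scalars therefore satisfy
\[ (f,g)\ne0,\qquad(\varphi,\psi)\ne0,\qquad\varphi f+\psi g=0.\]
In particular, the supports of the cones of $\varphi$ and $\psi$ are disjoint.

We show that one of the two supports is empty. This is clear if $\Pi(\cG)$ has only one point, so assume that it has more. At a point outside both supports, $\varphi$ and $\psi$ are non-zero, and the above relations force $\varphi f\ne0$. Since $\varphi f\in\widehat{\HH}{}^{1-n}(\cG,k)$, Lemma \ref{CM1} excludes this. Hence the two supports cover $\Pi(\cG)$, and by connectedness one of them is empty.

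Thus $\varphi$ or $\psi$ is a stable isomorphism. As $\zeta\varphi=0=\zeta\psi$, we obtain $\zeta=0$, a contradiction.
\end{proof}

\section{Examples}\label{S:Ex}
In the first three examples we take $C=k[y]/(y^p)$, the empty family of monomials, and $Y=k$. Thus $X_m=\langle J_m,y^{p-1}h\rangle_C$.

\subsection{Sharpness of the bound}\label{SS:Sh}
Let $q>1$ be a power of $p$, and put $R:=k[h]/(h^q)$ and $\theta:=y^{p-1}h$. In Lemma \ref{R2} we then have $W_1=X_q$. Hence $X_q\otimes V$ is relatively $\alpha_k$-projective of quasi-length $q$. The only simple module of the block has dimension $q$, so equality holds in Theorem \ref{JT3}.

For $p=q=2$, the symmetric group $S_3$ has the properties required of $\cH$. So the group $(\ZZ/(2))^2\times S_3$, of order $24$, already has a relatively projective module in a tube that is not quasi-simple.

\subsection{The number of Jordan types}
Let $p=2$ and $G:=(\ZZ/(2))^2\times(\ZZ/(5)\rtimes\ZZ/(4))$, with faithful action. Let $V$ be the $4$-dimensional simple module of the second factor. It restricts to the regular module $R=k[h]/(h^4)$ of $\ZZ/(4)$. We denote the variable of $J_m$ by $s$.

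Up to conjugation, every $\pi$-point of $G$ factors through the Sylow $2$-subgroup, whose algebra is $K[x,y,h]/(x^2,y^2,h^4)$. So we may write
\[ \alpha_K(t)=z+yg+x(\epsilon+y\epsilon')\qquad\text{with }g,\epsilon,\epsilon'\in R_K,\ z\in h^2R_K.\]
This element acts on $(X_m\otimes V)_K$ as $z+y(g+\epsilon s)$. Put $H:=\ann_{R_K}(z)/zR_K$, a cyclic module of dimension $0$, $2$ or $4$. Then $\alpha_{K,1}(X_m\otimes V)$ is twice the dimension of the cokernel of $g+\epsilon s$ on $J_m\otimes H$.

This number is $0$ if $H=(0)$ or if $g$ is a unit. Otherwise flatness forces $\epsilon$ to be a unit \cite[(2.2)]{FP1}, and the number is $2\dim_KH/g^mH$. Letting $z$ and $g$ vary, we obtain the following sets of values:
\[ \{0,2,4,6,8\}\ \ (m=1),\qquad\{0,4,6,8\}\ \ (m=3),\qquad\{0,4,8\}\ \ (m=2\text{ or }m\ge4).\]
Along this tube, $|\Jt(M)|$ thus takes the values $5,3,4,3,3,\ldots$. Some lower bound on the quasi-length is therefore needed in Corollary \ref{JT4}. Here $s(\Theta)=4$.

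\subsection{A restricted Lie algebra}
For finite groups, a $\pi$-point given by a subgroup of order $p$ has only quasi-simple relatively projective modules in tubes, by \cite{Er}. The analogue for restricted Lie algebras is false.

Let $p=2$, and let $\fg$ have the basis $x',y,a,b,c$. The only non-zero brackets of basis elements are $[b,x']=y$ and $[b,a]=c$. We put $c^{[2]}=c$, and let the $2$-map vanish on the other basis elements. Then $c$ is a central idempotent of $U_0(\fg)$. In $U_0(\fg)c$, the elements $a$ and $b$ generate a matrix algebra $\End_k(V)$ with $\dim_kV=2$. The elements $y$ and $x:=x'+ya$ are central there and have square zero, so that
\[ U_0(\fg)c\cong k[x,y]/(x^2,y^2)\otimes\End_k(V).\]
The $\pi$-point $\alpha_k(t):=x'$ is a homomorphism of Hopf algebras $k\GG_{a(1)}\lra U_0(\fg)$. In this block it is given by $x+ya$, and $V$ is free of rank one over $k[a]/(a^2)$. The computation of Section \ref{SS:Sh} shows that $X_2\otimes V$, which has quasi-length $2$, is relatively $\alpha_k$-projective.

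\subsection{Slopes}
One might hope that all slopes $d_i$ can be realized with a given array, as long as the resulting numbers of blocks are non-negative and the total dimensions are divisible by $p$. This is false for $p\ge3$.

Let $n_{j,1}:=p-j$ and $n_{j,m}:=0$ for $m\ge2$. By Theorem \ref{R3}, this array occurs. If it occurred with $d_1=\cdots=d_{p-1}=0$, then Theorem \ref{JT2} would give every module of the tube the stable Jordan type $p[1]$. The almost split sequence ending in a quasi-simple module would then restrict to a distinguished triangle with all three terms equal to $p[1]$. However, the cone of an endomorphism of $p[1]$ is a direct sum of copies of $[1]\oplus[p-1]$, a contradiction. The passage to classes modulo additive functions in Corollary \ref{R4} can therefore not be omitted.

\begin{thebibliography}{99}

\bibitem{AC} M. Auslander and J. F. Carlson, \emph{Almost-split sequences and group rings}, J. Algebra \textbf{103} (1986), 122--140.

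\bibitem{ARS} M. Auslander, I. Reiten and S. O. Smal\o, \emph{Representation Theory of Artin Algebras}, Cambridge University Press, 1995.

\bibitem{BC} D. J. Benson and J. F. Carlson, \emph{Products in negative cohomology}, J. Pure Appl. Algebra \textbf{82} (1992), 107--129.

\bibitem{BP} D. J. Benson and R. A. Parker, \emph{The Green ring of a finite group}, J. Algebra \textbf{87} (1984), 290--331.

\bibitem{Ca} J. F. Carlson, \emph{Nilpotence and duality in the complete cohomology of a module}, arXiv:2210.00995.

\bibitem{CFP} J. F. Carlson, E. M. Friedlander and J. Pevtsova, \emph{Modules of constant Jordan type}, J. Reine Angew. Math. \textbf{614} (2008), 191--234.

\bibitem{Er} K. Erdmann, \emph{On modules with cyclic vertices in the Auslander--Reiten quiver}, J. Algebra \textbf{104} (1986), 289--300.

\bibitem{Fa} R. Farnsteiner, \emph{Jordan types for indecomposable modules of finite group schemes}, J. Eur. Math. Soc. \textbf{16} (2014), 925--989; arXiv:0910.3093.

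\bibitem{FP1} E. M. Friedlander and J. Pevtsova, \emph{Representation-theoretic support spaces for finite group schemes}, Amer. J. Math. \textbf{127} (2005), 379--420.

\bibitem{FP2} E. M. Friedlander and J. Pevtsova, \emph{$\Pi$-supports for modules for finite group schemes}, Duke Math. J. \textbf{139} (2007), 317--368.

\bibitem{FPS} E. M. Friedlander, J. Pevtsova and A. Suslin, \emph{Generic and maximal Jordan types}, Invent. Math. \textbf{168} (2007), 485--522.

\bibitem{GP} I. M. Gelfand and V. A. Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem{Mo} S. Montgomery, \emph{Hopf Algebras and Their Actions on Rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem{Pa} Y. Pan, \emph{Saturation rank for finite group schemes: finite groups and infinitesimal group schemes}, arXiv:1701.02951.

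\end{thebibliography}

\end{document}
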